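# A dual-basis proof, and a correction, of the Drápal–Vojtěchovský theorem on small loops of Csörgő type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drápal and Vojtěchovský construct loops of nilpotency class three with abelian inner mapping group by modifying the multiplication of a group G. Their main theorem says that |G| ≥ 128 and describes the case of equality. We give a short proof based on one bilinear pairing, and show that 128 divides |G|. The published list of three scenarios at order 128 turns out to be incomplete. We prove the complete list, which has four, and give an example of each. The same argument shows that 128 divides the order of every finite loop of Csörgő type whose central quotient is a group.

## 1. Introduction

A loop Q is of *Csörgő type* if its inner mapping group Inn Q is abelian and its nilpotency class cl Q is at least 3. Csörgő [2] found the first example, of order 128. Drápal and Vojtěchovský [3, 4] obtained many more from the following data.

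Write x^y = y⁻¹xy and [x,y] = x⁻¹x^y. A *setup* consists of a group G, a subgroup Z ≤ Z(G), and a map δ: G/Z × G/Z → Z, also regarded as a map on G × G, such that

- **(B1)** δ(x,x) = 1;
- **(B2)** δ(x,y) = δ(y,x)⁻¹;
- **(B3)** δ(xy,z) = δ(x,z)δ(y,z) whenever one of x, y, z lies in G′;
- **(B4)** z^{yx} δ([z,y],x) = z^{xy} δ([z,x],y).

Put K = G/Z and M = G′Z, so that K′ = M/Z. Define

$$f(x,y,z)=\delta([x,y],z),\qquad g(x,y,z)=f(x,y,z)\,f(y,z,x)\,f(z,x,y).$$

The setup is *nontrivial* if g ≠ 1. We use the following notions from [4].

- Rad f is the set of t such that f equals 1 whenever t is one of its arguments. Rad g is defined likewise.
- Mul δ is the set of t such that δ(tx,y) = δ(xt,y) = δ(t,y)δ(x,y) and δ(xy,t) = δ(x,t)δ(y,t) for all x, y.
- Rad δ is the largest normal subgroup whose elements t satisfy δ(tx,y) = δ(xt,y) = δ(x,y) for all x, y.

The mirror-image conditions listed in [4] follow from (B2).

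### Results

**Theorem A.** *Let (G,Z,δ) be a setup.*

**(a)** *We have cl G ≤ 3. The map g is symmetric, multiplicative in each variable, and trivial when two arguments coincide, and g² = 1. Thus g induces an alternating trilinear map on the 𝔽₂-space G/Rad g.*

**(b)** *If the setup is nontrivial and G is finite, then 128 divides |G|.*

**(c)** *Suppose the setup is nontrivial and |G| = 128. Then |Z| = 2, both G/M and M/Z = K′ = Z(K) are elementary abelian of order 8, and*

$$\operatorname{Rad}g=\operatorname{Rad}f=\operatorname{Mul}\delta=M.$$

*Put R = Rad δ. Then Z ≤ R < M, so R/Z and M/R = (G/R)′ are elementary abelian. Exactly one of the following holds.*

| Case | cl G | Order of R/Z | Order of M/R | Z(G/R) |
|---|---|---|---|---|
| (i) | 2 | 1 | 8 | equals M/R |
| (ii) | 3 | 1 | 8 | equals M/R |
| (iii) | 3 | 4 | 2 | properly contains M/R |
| (iv) | 3 | 2 | 4 | equals M/R |

*In case (i), G′ < M = Z(G) and f = g. In the other cases, Z = [G,G′] and G′ = M.*

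**Theorem B.** *Let |G| = 128 and Z ≤ Z(G). There is a nontrivial setup (G,Z,δ) if and only if |Z| = 2 and K′ = Z(K) has order 8. There are then exactly 2²¹ such maps δ. Each of the cases (i)–(iv) occurs for a suitable G and Z.*

In particular, the *minimal setups* of [4], that is, the nontrivial ones with |G| least, are exactly those in Theorem A(c).

Call μ: K × K → Z *admissible* if δ(x,y) = μ(x,y)μ(y,x)⁻¹ for all x, y, and if μ(xy,z) = μ(x,z)μ(y,z) and μ(x,yz) = μ(x,y)μ(x,z) whenever one of x, y, z lies in M.

**Theorem C.** *Every setup has an admissible μ. For any such μ, the product x∗y = xyμ(x,y) defines a loop Q with Inn Q abelian and cl Q ≤ 3. Moreover, cl Q = 3 if and only if g ≠ 1.*

**Theorem D.** *If Q is any finite loop of Csörgő type and Q/Z(Q) is a group, then 128 divides |Q|.*

### What was known and what is new

The best previous result I know is the main theorem of [4], Theorem 7.3. It states that a minimal setup has even order at least 128, and it states Theorem A(c) with only cases (i)–(iii). Its proof uses the ten results of [4, §6] and two further lemmas on 2-groups. These include reductions by minimality, a lemma of Baer, and a case analysis on Z(G/R).

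Theorems A(a) and C are due to [3, 4]. So is the idea of parametrizing δ and μ by their values on a transversal. I include proofs to keep the paper self-contained, but do not repeat the computer enumerations of [4].

The new contributions are as follows.

1. **A simpler proof.** The map β(m,x) = δ(m,x)[m,x] pairs K′ with K/K′. If g(e₁,e₂,e₃) ≠ 1, then the eᵢ and their three commutators are dual under β. This gives 128 = 2·8·8 with no minimality argument and no cases. The structure at order 128 is then linear algebra.
2. **A correction.** Case (iv) occurs, so the three-case list in [4, Theorem 7.3] is false as printed. Theorem A proves every other assertion of that theorem and completes the list. Section 4 gives the counterexample and locates the faulty step.
3. **Stronger bounds.** Theorem A(b) gives divisibility, and Theorem D does not assume that the loop comes from a setup. The conjecture in [5] asserts in particular that Q/Z(Q) is a group whenever Inn Q is abelian. By Theorem D, it would exclude all loops of Csörgő type of odd order or of order below 128.

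Beyond elementary algebra, we use three standard facts. Commutators with central values are bimultiplicative. In a group of class at most 3, the Hall–Witt identity reads [[x,y],z][[y,z],x][[z,x],y] = 1. Finally, Section 5 uses Bruck's generators of Inn Q.

## 2. The pairing and the bound

**Lemma 1.** *Let K be a group of class at most 2, Z an abelian group, and β: K′ × K → Z a bimultiplicative map. Suppose that γ(x,y,z) = β([x,y],z) satisfies*

$$\gamma(x,y,z)=\gamma(x,z,y).\tag{1}$$

*Then γ is symmetric, multiplicative in each variable, and trivial when two arguments coincide, and γ² = 1. If γ ≠ 1 and K and Z are finite, then |Z| is even and 8 divides both |K′| and |K/K′|.*

*Proof.* The commutator of K is bimultiplicative, so γ is multiplicative in each variable. By (1),

$$\gamma(x,y,z)=\gamma(y,x,z)^{-1}=\gamma(y,z,x)^{-1}.$$

Applying this three times gives γ = γ⁻¹. Hence γ is symmetric. Since [x,x] = 1, it is trivial when two arguments coincide.

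Suppose ε = γ(e₁,e₂,e₃) ≠ 1. Then ε has order 2. Put

$$c_1=[e_2,e_3],\qquad c_2=[e_3,e_1],\qquad c_3=[e_1,e_2].$$

By the first paragraph,

$$\beta(c_i,e_j)=\begin{cases}\varepsilon&\text{if } i=j,\\ 1&\text{if } i\ne j.\end{cases}\tag{2}$$

Consider the homomorphisms

$$K'\to Z^3,\quad m\mapsto(\beta(m,e_j))_j,\qquad\qquad K/K'\to Z^3,\quad xK'\mapsto(\beta(c_i,x))_i.\tag{3}$$

By (2), both images contain ⟨ε⟩ × ⟨ε⟩ × ⟨ε⟩, which has order 8. ∎

**Lemma 2.** *Suppose that Z ≤ Z(G), that K = G/Z has class at most 2, and that δ: K × K → Z satisfies (B1)–(B3). Then (B3) holds with M in place of G′, and δ is trivial on M × M. The formula*

$$\beta(m,x)=\delta(m,x)\,[m,x]\qquad(m\in M,\ x\in G)$$

*defines a bimultiplicative map K′ × K → Z. For this β, condition (B4) is equivalent to (1).*

*Proof.* Condition (B3) extends to M = G′Z because δ is defined modulo Z. Together with (B2), this makes δ bimultiplicative on M × G. The commutator is also bimultiplicative there, since [M,G] ≤ Z. Both factors of β therefore induce bimultiplicative maps K′ × K → Z.

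A homomorphism K → Z kills K′, so both factors are trivial on M × M. In particular, M is abelian. Now z^{xy} = (z[z,x])^y = z[z,y][z,x][[z,x],y], so

$$z^{xy}\,\delta([z,x],y)=z\,[z,y][z,x]\,\gamma(z,x,y).$$

Since [z,x] and [z,y] commute, this expression is symmetric in x and y exactly when γ(z,x,y) is. ∎

**Proof of Theorem A(a) and (b).** Modulo Z, condition (B4) says that the inner automorphisms of K commute. So cl K ≤ 2 and cl G ≤ 3, and both lemmas apply. Multiply the three cyclic shifts of

$$\gamma(x,y,z)=f(x,y,z)\,[[x,y],z].$$

By symmetry of γ and the Hall–Witt identity, this gives γ³ = g. Hence

$$g(x,y,z)=\gamma(x,y,z)=\beta([x,y],z).\tag{4}$$

Both parts now follow from Lemma 1, because |G| = |Z|·|K′|·|K/K′|. ∎

## 3. The case of equality

**Proof of Theorem A(c).** Since |G| = 128, we have |Z| = 2, and both maps in (3) are isomorphisms. So W = M/Z and V = G/M are three-dimensional 𝔽₂-spaces. The map β is a nondegenerate pairing between them, with dual bases (cᵢ) and (eᵢ). As a nonzero alternating trilinear form on V, the map g is the determinant. Therefore (2) holds for *every* basis e₁, e₂, e₃ of V.

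*The radicals.* We claim that

$$M\subseteq\operatorname{Mul}\delta\subseteq\operatorname{Rad}f\subseteq\operatorname{Rad}g\subseteq M.$$

The first inclusion follows from Lemma 2, and the third from the definition of g. For the second, let t ∈ Mul δ. The homomorphism δ(·,t) kills commutators, so f(x,y,t) = 1. Also

$$\delta(xt,y)=\delta(tx,y)=\delta(xt[t,x],y)=\delta(xt,y)\,f(t,x,y),$$

so f(t,x,y) and its inverse f(x,t,y) equal 1. For the last inclusion, if t ∈ Rad g, then β(cᵢ,t) = 1 for all i by (4), so t ∈ M.

Next,

$$R=\{m\in M:\ \delta(m,y)=1\text{ for all }y\in G\}.\tag{5}$$

The right side is a subgroup between Z and M, hence normal, and it lies in R by (B3). Conversely, if t ∈ R, then δ(t,y) = δ(1,y) = 1 for all y, and so t ∈ Mul δ = M. This proves (5). Since f ≠ 1, we have R ≠ M. Thus R/Z has order 1, 2 or 4.

*The centres.* Let x ∉ M and choose a basis of V with e₁ = x. Then

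$$\{[x,y]Z:\ y\in G\}=\langle c_2,c_3\rangle=\{w\in W:\ \beta(w,x)=1\}.$$

This is a two-dimensional subspace of W, and every two-dimensional subspace arises from some x ∉ M. It follows that Z(K) = K′. It also follows that some x ∉ M is central modulo R exactly when R/Z contains a two-dimensional subspace, that is, when |R/Z| = 4. Since M/R is always central, this gives the last column of the table.

*The class.* If cl G = 3, then 1 ≠ [G,G′] ≤ Z. Hence Z = [G,G′] and M = G′.

Otherwise cl G = 2. Then β = δ on M × G, so f = g by (4), and R = Z by (5) and nondegeneracy. Also M ≤ Z(G), with equality because Z(K) = K′. Finally, G′ is generated by the three commutators [eᵢ,eⱼ] with i < j, and [eᵢ,eⱼ]² = [eᵢ²,eⱼ] = 1. So |G′| ≤ 8 < |M|. ∎

## 4. All setups of order 128, and the missing case

Let X be a transversal of M in G containing 1. In any setup, Lemma 2 and (B2) give

$$\delta(ms,nt)=\delta(m,t)\,\delta(n,s)^{-1}\,\delta(s,t)\qquad(m,n\in M;\ s,t\in X).\tag{6}$$

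**Proof of Theorem B.** Necessity is part of Theorem A(c). Assume conversely that |Z| = 2 and that K′ = Z(K) has order 8. Then V = K/Z(K) is abelian of order 8.

Suppose two elements x, y generated V. Then [x,y] would generate K′, so [x⁴,y] ≠ 1. Thus x would generate V, and K would be abelian, a contradiction. Hence V ≅ 𝔽₂³.

Choose a basis (eᵢ) of V. The commutators cᵢ generate K′, and their squares are trivial because squares in K are central. So they form an 𝔽₂-basis of K′.

Write Z = ⟨ε⟩ and *define* a bimultiplicative β by (2). Then (1) holds on basis vectors, hence everywhere. The map d(m,x) = β(m,x)[m,x]⁻¹ is bimultiplicative on K′ × K.

Choose a symmetric map τ: X × X → Z with τ(t,t) = τ(1,t) = 1. There are 2²¹ choices, since X∖{1} has 21 unordered pairs. Set

$$\delta(ms,nt)=d(m,t)\,d(n,s)^{-1}\,\tau(s,t).$$

This map is defined modulo Z and satisfies (B1) and (B2). For m ∈ M it satisfies

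$$\delta(m,y)=d(m,y),\qquad \delta(mx,y)=\delta(xm,y)=d(m,y)\,\delta(x,y).$$

With (B2), these give (B3). Lemma 2 gives (B4), and (4) shows that g ≠ 1.

Conversely, every nontrivial δ satisfies (2) for the chosen basis, by Section 3. So it agrees with d on M × G, and by (6) it is one of the maps just constructed.

It remains to realize the four cases. Define a matrix H over 𝔽₂ by [cᵢ,eⱼ] = ε^{H_{ij}}. Then cl G = 2 exactly when H = 0. By (2), the matrix of δ on W × V is I + H. So (5) gives

$$|M/R|=2^{\operatorname{rank}(I+H)}.\tag{7}$$

In all the examples below, K = ⟨a,u,v⟩ ⋊ P. Here ⟨a,u,v⟩ is elementary abelian of order 8, and P = ⟨x,y⟩ is nonabelian of order 8. The action fixes u and v, and a^x = au, a^y = av.

The group K′ = ⟨u,v,[x,y]⟩ is central of order 8, and K/K′ has basis x, y, a. Suppose xⁱyʲaᵏ is central, with i, j, k ∈ {0,1}. Commuting it with a gives i = j = 0, and then commuting it with x gives k = 0. So K′ = Z(K), as required. We take (e₁,e₂,e₃) = (x,y,a), so that (c₁,c₂,c₃) = (v,u,[x,y]).

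*Case (ii).* Let G = ⟨a,u,v⟩ ⋊ D₁₆, where D₁₆ = ⟨x,y | x² = y² = (xy)⁸ = 1⟩ acts as above, and let ε = (xy)⁴. The only nonzero row of H is the third, which is (1,1,0). So cl G = 3 and I + H is invertible.

*Cases (i), (iii) and (iv).* Let E = ⟨a,u,v,ε⟩ be elementary abelian of order 16. For p, q ∈ 𝔽₂, define automorphisms x and y of E fixing ε by

$$a^x=au,\qquad u^x=u\varepsilon^{p+q},\qquad v^x=v\varepsilon^{q},$$

$$a^y=av,\qquad u^y=u\varepsilon^{p},\qquad v^y=v\varepsilon^{p+q}.$$

Then xy sends a, u, v to auvε^p, uε^q, vε^p respectively. Each of x², y² and (xy)² fixes u and v and sends a to aε^{p+q}. So the quaternion group Q₈ = ⟨x,y | x² = y² = (xy)²⟩ acts on E.

Put G = E ⋊ Q₈ and Z = ⟨ε⟩. Since c₃ = x², we obtain

$$I+H=\begin{pmatrix}1+q&p+q&0\\ p+q&1+p&0\\ 0&0&1+p+q\end{pmatrix}.$$

For (p,q) = (0,0) we have H = 0, which is case (i). For (p,q) = (1,1) the rank is 1, which by (7) is case (iii). For (p,q) = (1,0) the rank is 2, which is case (iv). ∎

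**The step that fails in [4].** The last example is a minimal setup with Rad δ = ⟨x²,ε⟩ and |Mul δ/Rad δ| = 4. Theorem 7.3 of [4] allows only 8 or 2.

The proof of [4, Proposition 6.8] excludes the value 4 as follows, in its own notation. It takes g(u,v,w) ≠ 1 and [v,w] = [u,v][u,w]r with r ∈ Rad δ. It then uses

$$[u,[v,u]]\,[u,[w,u]]=[u,[v,w]].$$

This equality needs [r,u] = 1. But δ(r,u) = 1, so in fact [r,u] = β(r,u) = g(v,w,u) ≠ 1.

## 5. From setups to loops

Let L_x and R_x denote the left and right translations of a loop Q. By Bruck [1], Inn Q is generated by the maps

$$L_{x*y}^{-1}L_xL_y,\qquad R_{x*y}^{-1}R_yR_x,\qquad T_x=L_x^{-1}R_x.$$

The centre Z(Q) is the set of their common fixed points. The calculation of these maps below condenses [3, §4].

**Proof of Theorem C.** Order X linearly. Let σ(s,t) = δ(s,t) if s < t, and σ(s,t) = 1 otherwise. Put

$$\mu(ms,nt)=\delta(m,t)\,\sigma(s,t).\tag{8}$$

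By (6), μ(x,y)μ(y,x)⁻¹ = δ(x,y). For m ∈ M we have μ(m,y) = δ(m,y) and μ(x,m) = 1, and

$$\mu(mx,y)=\mu(xm,y)=\delta(m,y)\mu(x,y),\qquad \mu(x,my)=\mu(x,ym)=\mu(x,y).$$

So μ is admissible. (The same formula with G′·Rad δ in place of M gives a map defined modulo Rad δ, as in [4].)

Now let μ be any admissible map. Then μ(1,x) = μ(x,1) = 1, so 1 is neutral for ∗. The equation x∗w = y has the unique solution w = x⁻¹y·μ(x,x⁻¹y)⁻¹, and similarly on the other side. Thus Q is a loop.

Call a map w ↦ wλ(w) a *shear* if λ: G → Z is constant on cosets of M and λ(1) = 1. We have (x∗y)∗z = (x∗(y∗z))α(x,y,z), where

$$\alpha(x,y,z)=\mu(x,y)\,\mu(xy,z)\,\mu(y,z)^{-1}\mu(x,yz)^{-1}.$$

If one argument is multiplied by an element of M, the extra factors cancel by admissibility. So the first two kinds of generators, w ↦ wα(x,y,w)⁻¹ and w ↦ wα(w,x,y), are shears. For the third kind,

$$T_x(w)=w^x\mu(w,x)\mu(x,w^x)^{-1}=S_x(w)\,\mu(x,[w,x])^{-1},\qquad\text{where } S_x(w)=w^x\delta(w,x).$$

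Thus T_x is S_x followed by a shear.

Shears and the maps S_x preserve each coset of M and commute with multiplication by elements of Z. Hence every shear commutes with all of them. Moreover,

$$S_yS_x(w)=w^{xy}\,\delta([w,x],y)\,\delta(w,x)\,\delta(w,y)\tag{9}$$

is symmetric in x and y by (B4). So Inn Q is abelian.

Shears fix M pointwise, and T_x(m) = mβ(m,x) for m ∈ M. In particular Z ≤ Z(Q). Since Q/Z = K, we get cl Q ≤ 3. The quotient Q/Z(Q) of K is abelian exactly when M ⊆ Z(Q). This means β = 1, which by (4) is equivalent to g = 1. ∎

We also recover the fact from [4] that Inn Q need not be elementary abelian. Take the example for case (ii), with μ given by (8). Then T_x = S_x, and (9) gives T_x²(w) = w·f(w,x,x). Since f(y,x,x) = ε, the map T_x has order 4.

## 6. Loops that need not come from a setup

The formula T_x(m) = mβ(m,x) shows that β is the commutator of the loop. This lets us apply Lemma 1 to a loop directly.

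**Proof of Theorem D.** Write the product of Q as juxtaposition. Put Z = Z(Q) and K = Q/Z, and let M be the preimage of K′ in Q. The maps T_x induce the inner automorphisms of K, so these commute. Since cl Q ≥ 3, the group K has class exactly 2.

Define α: K³ → Z by (xy)z = (x(yz))α(x,y,z). The three maps

$$w\mapsto w\alpha(w,x,y),\qquad w\mapsto w\alpha(x,w,y),\qquad w\mapsto w\alpha(x,y,w)$$

are the inner mappings $R_{xy}^{-1}R_yR_x$, $R_y^{-1}L_x^{-1}R_yL_x$ and $L_y^{-1}L_x^{-1}L_{xy}$. They commute with every T_t. Hence α is unchanged when any one argument is conjugated in K.

Rebracketing ((wx)y)z as w(x(yz)) in two ways gives the usual pentagon identity

$$\alpha(wx,y,z)\,\alpha(w,x,yz)=\alpha(w,x,y)\,\alpha(w,xy,z)\,\alpha(x,y,z).$$

Replace w by w^t = [w,t]w in K. Every factor other than the first is unchanged, so the first is unchanged too. Since x is arbitrary, α depends on its first argument only modulo K′. Conjugating z gives the same conclusion for the third argument. Conjugating x then gives it for the second. Thus α = 1 whenever an argument lies in K′, so elements of M associate with all elements of Q, in every position.

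Define β: K′ × K → Z by mx = (xm)β(m,x). By the associativity just proved, we may move m past a product, or a product of elements of M past x, one factor at a time. So β is bimultiplicative. In particular it is trivial on K′ × K′, and M is commutative.

For m ∈ M we have (wm)y = (wy)mβ(m,y) = y(T_y(w)mβ(m,y)). Therefore

$$T_y(wm)=T_y(w)\,m\,\beta(m,y).$$

Fix w and write T_x(w) = wm_x, where m_x ∈ M maps to [w,x] in K. Then

$$T_yT_x(w)=w\,m_y\,m_x\,\beta([w,x],y).$$

Since T_x and T_y commute, (1) holds. If γ were trivial, then β would be trivial and M would lie in Z(Q), contrary to K′ ≠ 1. Lemma 1 now shows that 128 divides |Z|·|K′|·|K/K′| = |Q|. ∎
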